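# A short proof of the scaling limit of the Ising interface in a magnetic field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Papon proved that the critical Ising interface in a magnetic field of order $\delta^{15/8}$ converges to a massive SLE$_3$, whose density with respect to SLE$_3$ is a series of integrated spin correlations. We give a short proof. It uses no arm exponents, no spatial mixing, no FK representation and no estimate on the length of the lattice interface. It applies to all square-integrable fields and needs no bound on the dimension of the boundary.

## 1. Introduction

### Setting

Let $\Omega$ be a bounded simply connected domain with two degenerate prime ends $a,b$. The *cell* of $x\in\delta\mathbb Z^2$ is the closed square of side $\delta$ centred at $x$. A *lattice region* is the interior of a finite union of cells.

As in [1, §2.1], let $(\Omega_\delta;a_\delta,b_\delta)$ be simply connected lattice regions, contained in a fixed disc, that converge to $(\Omega;a,b)$ in the Carathéodory sense. The points $a_\delta,b_\delta$ are close approximations of $a,b$ in the sense of [5].

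Let $\mathbb P_\delta$ be the critical Ising measure in $\Omega_\delta$ with boundary spins $+$ on the left arc and $-$ on the right arc. Let $\gamma_\delta$ be the leftmost interface from $a_\delta$ to $b_\delta$, drawn as a simple curve. For spins in a lattice region $D$, put

$$\Phi(z)=C_\sigma^{-1}\delta^{-1/8}\sigma_x\quad\text{for $z$ in the cell of $x$},\qquad \Phi(g)=\int_D g(z)\Phi(z)\,dz,$$

where $C_\sigma$ is the lattice constant in (B) below. The model with field $g$ is the probability measure $\mathbb P_{\delta,g}\propto e^{\Phi(g)}\,\mathbb P_\delta$.

Write $f_D^{(k)}$ for the continuum spin correlations in a domain $D$ with given boundary conditions, and set

$$Z_D(g)=\sum_{k\ge0}\frac1{k!}\int_{D^k}g(z_1)\cdots g(z_k)\,f_D^{(k)}(z_1,\dots,z_k)\,dz_1\cdots dz_k. \tag{1}$$

Let $\mathsf P$ be the law of SLE$_3$ in $(\Omega;a,b)$. The curve $\gamma$ is parametrised by capacity, and $\mathcal F_t=\sigma(\gamma(s):s\le t)$.

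- For $t<\infty$, let $\Omega_t=\Omega\setminus\gamma[0,t]$, with Dobrushin conditions changing sign at $\gamma(t)$ and $b$. Put $Z_t=Z_{\Omega_t}$.
- The set $\Omega_\infty=\Omega\setminus\gamma$ has a left component $\Omega_L$ and a right component $\Omega_R$. Give them $+$ and $-$ conditions respectively, and put $Z_\infty=Z_{\Omega_L}Z_{\Omega_R}$.

**Theorem.** *Let $h\in L^2(\Omega)$ be real-valued and extended by zero, and let $h_\delta\to h$ in $L^2(\mathbb C)$.*

**(a)** *Under $\mathbb P_{\delta,h_\delta}$, the interface converges in law, in all the topologies listed in (A) below, to a law $\mathsf P_h\ll\mathsf P$ that depends only on $(\Omega;a,b)$ and $h$. Moreover, $\|\mathsf P_h-\mathsf P_{h'}\|_{TV}\le C\|h-h'\|_2$.*

**(b)** *Suppose that*
$$\int_\Omega|h(z)|\operatorname{dist}(z,\partial\Omega)^{-1/8}\,dz<\infty. \tag{2}$$
*Then for every $t\in[0,\infty]$ the integrals and series defining $Z_t(h)$ converge absolutely almost surely, $Z_0(h)>0$, and*
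$$\frac{d\mathsf P_h}{d\mathsf P}\Big|_{\mathcal F_t}=\frac{Z_t(h)}{Z_0(h)}. \tag{3}$$

**(c)** *Without (2), formula (3) still holds if its right side is read as the $L^1(\mathsf P)$ limit of $Z_t(h1_K)/Z_0(h1_K)$ along any compact exhaustion $K\uparrow\Omega$.*

### Previous work

Massive SLEs were proposed by Makarov and Smirnov [2]. Papon [1, Theorem 1.1 and Proposition 3.2] obtained the convergence in (a) and formula (3) for the field $C_\sigma^{-1}\delta^{15/8}h(x)$. She takes $h\ge0$ bounded and Lipschitz, and assumes that $\partial\Omega$ has dimension less than $7/4$.

Her field corresponds to $h_\delta=h(x)$ on the cell of each site $x\in\Omega$, and $h_\delta=0$ elsewhere. Since $\partial\Omega$ has zero area in her setting, $h_\delta\to h$ in $L^2$ by bounded convergence. For Lipschitz $h$, condition (2) holds whenever the integrals in (3) exist (§6). The theorem above therefore contains hers.

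The proof in [1] controls the spins at every distance from the lattice interface, down to the mesh size. It uses the two-arm exponent and mixing estimates of [11], the Edwards–Sokal coupling, exponential moment bounds from [12], nearest-neighbour integral estimates from [13, 14], and explicit formulas for the correlations.

Later papers treat random fields [16], the reconstruction of the magnetisation field from CLE$_3$ [17], and thermal perturbations [18]. They refer to [1] for the present theorem, and I know of no other proof of it.

### What is new

We keep Papon's starting point: couple the critical interfaces so that they converge almost surely, and pass to the limit in the conditional expectation of $e^{\Phi(h)}$. Three short arguments replace the rest.

1. One elementary moment bound gives exponential integrability and all the domination that is needed (§3).
2. We discard the $\varepsilon$-squares hit by the *limiting* curve. There are about $\varepsilon^{-11/8}$ of them, and even the largest magnetisation of an $\varepsilon$-square is only about $\varepsilon^{15/8}$. So no estimate on the lattice curve is required (§4).
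3. The law of the spins is Lipschitz in the field, uniformly in the mesh. So no estimate near $\partial\Omega$ is required (§5).

There is also no separate tightness argument. The extension to $L^2$ fields and rough boundaries, and the Lipschitz bound, are by-products.

The second argument is inspired by the proof that small local sets of the Gaussian free field are thin [15]. The disjoint-box estimate in Lemma 1(i) is standard; see [12, 13].

## 2. Results used

Besides the Markov property, the FKG and Griffiths inequalities, and basic facts on conformal maps, we use four results.

**(A) The critical interface** [3, 4, 5]. Let $\phi_\delta,\phi$ map the marked domains conformally onto $(\mathbb H;0,\infty)$, normalised so that $\phi_\delta^{-1}\to\phi^{-1}$ locally uniformly. Under $\mathbb P_\delta$, the curve $\gamma_\delta$ converges in law to SLE$_3$, jointly in the following senses:

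- $\gamma_\delta$ and $\phi_\delta(\gamma_\delta)$ converge uniformly up to reparametrisation, the latter in the spherical metric;
- in the capacity parametrisation, $\phi_\delta(\gamma_\delta)$ and its driving function converge locally uniformly.

Convergence of curves will always mean this joint convergence.

**(B) Spin correlations** [6], [7, Theorem 1.3]. Let simply connected lattice regions $D_\delta$, with $+$, $-$ or Dobrushin conditions, converge in the Carathéodory sense, together with their marked points, to a bounded domain $D$. There is a lattice constant $C_\sigma>0$ such that, for distinct $z_1,\dots,z_k\in D$,
$$\mathbb E_{D_\delta}[\Phi(z_1)\cdots\Phi(z_k)]\longrightarrow f_D^{(k)}(z_1,\dots,z_k),$$
where the functions $f_D^{(k)}$ are explicit and conformally covariant. Taking $k=1$ and $D$ a square gives
$$\mathbb E^+_{\{-n,\dots,n\}^2}[\sigma_0]\le Cn^{-1/8}. \tag{4}$$

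**(C) SLE$_3$.** The curve is simple and meets $\partial\Omega$ only at its endpoints [8]. By [9, Proposition 4] and Koebe's theorem, for $z\in\Omega$ and $r>0$,
$$\mathsf P[\operatorname{dist}(z,\gamma)\le r]\le C\big(r/\operatorname{dist}(z,\partial\Omega)\big)^{5/8}.$$

**(D) A correlation inequality** [10, Corollary 1.3]. For a ferromagnetic Ising model on a finite graph, with an arbitrary real external field $H$,
$$\langle\sigma_x\sigma_y\rangle_H-\langle\sigma_x\rangle_H\langle\sigma_y\rangle_H\le\langle\sigma_x\sigma_y\rangle_0.$$

Results (A) and (B) are also the basis of [1]. Result (D) is needed only to allow arbitrarily rough $\Omega_\delta$; see §6.

## 3. One moment bound

For a bounded open set $D$, write $d_D(z)=\operatorname{dist}(z,\partial D)$. For distinct $z_1,\dots,z_k\in D$, put
$$\rho_i=\min\Big(d_D(z_i),\ \min_{j\ne i}|z_i-z_j|\Big),\qquad \Pi_D(z_1,\dots,z_k)=\prod_{i=1}^k\rho_i^{-1/8}.$$
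With all norms taken on $D$, let
$$N_D(g)=\|g\|_1+\|g\|_2+\|g\,d_D^{-1/8}\|_1.$$

**Lemma 1.**

(i) *There is an absolute constant $c$ such that, for the critical Ising model in any lattice region $D$ with any boundary spins,*
$$|\mathbb E[\Phi(z_1)\cdots\Phi(z_k)]|\le c^k\,\Pi_D(z_1,\dots,z_k).$$

(ii) *For every bounded open set $D$,*
$$\int_{D^k}\Pi_D(z_1,\dots,z_k)\prod_i|g(z_i)|\,dz_i\le\big(9\sqrt k\,N_D(g)\big)^k.$$

*Proof.* (i) Let $x_i$ be the site whose cell contains $z_i$. If $\rho_i<20\delta$, then $|\Phi(z_i)|\le c\rho_i^{-1/8}$ deterministically.

For each other $i$, take the lattice box of radius $\lfloor\rho_i/(10\delta)\rfloor$ steps around $x_i$. This box and its neighbouring sites lie within distance $\rho_i/4$ of $z_i$. So the boxes lie in $D$, are disjoint and non-adjacent, and the $i$-th contains no $x_j$ with $j\neq i$.

Given the spins outside the boxes, the boxes are independent. By monotonicity in the boundary conditions and (4), the conditional mean of $\Phi(z_i)$ is at most $c\rho_i^{-1/8}$ in absolute value. Multiplying these bounds proves (i).

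(ii) We have $\rho_i^{-1/8}\le u_i+p_i+q_i$, where
$$u_i=d_D(z_i)^{-1/8},\qquad p_i=\max_{j<i}|z_i-z_j|^{-1/8},\qquad q_i=\max_{j>i}|z_i-z_j|^{-1/8},$$
and an empty maximum is $0$. Expanding the product gives $3^k$ terms, indexed by partitions $I\sqcup J\sqcup L$ of $\{1,\dots,k\}$. Each satisfies
$$\prod_Iu_i\prod_Jp_i\prod_Lq_i\le\frac12\prod_Iu_i\prod_Jp_i^2+\frac12\prod_Iu_i\prod_Lq_i^2.$$

In the first product on the right, the $i$-th factor depends only on $z_1,\dots,z_i$. Integrate it against $\prod_i|g(z_i)|$ in the order $z_k,z_{k-1},\dots,z_1$. Each step contributes $\int|g|u_i$, $\int|g|$ or $\int|g|p_i^2$. All three are at most $3\sqrt k\,N_D(g)$, because by Cauchy–Schwarz
$$\int|g(z_i)|\,p_i^2\,dz_i\le\|g\|_1+\|g\|_2\Big(k\int_{|w|<1}|w|^{-1/2}dw\Big)^{1/2}\le\|g\|_1+3\sqrt k\,\|g\|_2.$$
Integrate the second product in the opposite order, and sum the $3^k$ terms. ∎

The function $\Psi(s)=1+\sum_{k\ge1}(9c\sqrt k\,s)^k/k!$ is finite for all $s\ge0$.

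**Corollary 2.**

(i) *In any lattice region $D$ with any boundary spins, $\mathbb E\,e^{\Phi(g)}\le\Psi(N_D(g))$.*

(ii) *Let $D$ be as in (B) and $N_D(g)<\infty$. Then (1) converges absolutely. If $g_n\to g$ almost everywhere and $|g_n|\le|g|$, then $Z_D(g_n)\to Z_D(g)$.*

(iii) *Let $D_\delta\to D$ as in (B), and let $g$ be bounded with compact support in $D$. Then $\mathbb E_{D_\delta}e^{\Phi(g)}\to Z_D(g)$.*

*Proof.* For (i), expand the exponential and apply Lemma 1.

On a compact subset of $D$ we have $d_{D_\delta}\ge d_D/2$ for small $\delta$. There the lattice correlations of every order $k$ are bounded by $(2c)^k\Pi_D$. By (B), also $|f_D^{(k)}|\le(2c)^k\Pi_D$. In view of Lemma 1(ii), statements (ii) and (iii) now follow by dominated convergence, applied jointly to the sum over $k$ and the integrals. ∎

These statements apply in the slit domains. Indeed, $5/8>1/8$, so (C) gives $\mathsf E[d_{\Omega_\infty}(z)^{-1/8}]\le Cd_\Omega(z)^{-1/8}$. It also shows that $\gamma$ has zero area. By Fubini's theorem,
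$$N_\Omega(g)<\infty\quad\Longrightarrow\quad\text{almost surely, } N_{\Omega_t}(g)<\infty\text{ for all }t\in[0,\infty]. \tag{5}$$

## 4. Fields with compact support

Fix a sequence $\delta\to0$. By (A) and Skorokhod's theorem, realise the critical interfaces $\gamma_\delta$ and an SLE$_3$ curve $\gamma$ on one probability space, so that $\gamma_\delta\to\gamma$ almost surely.

Fix $t\in[0,\infty]$. Let $\eta_\delta$ be $\gamma_\delta$ stopped at the first lattice step at which its capacity time is at least $t$. For $t=\infty$, let $\eta_\delta=\gamma_\delta$. Put
$$X_\delta(g)=\mathbb E_\delta\big[e^{\Phi(g)}\,\big|\,\eta_\delta\big].$$
This is a finite sum over the spin configurations compatible with $\eta_\delta$. We regard it as a deterministic function of the pair $(\eta_\delta,g)$, so we may evaluate it at a function $g$ that depends on $\gamma$.

**Lemma 3.** *Almost surely, $X_\delta(g)\to Z_t(g)$ for all bounded $g$ with compact support in $\Omega_t$.*

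*Proof.* Conditioning on $\eta_\delta$ amounts to fixing the adjacent spins, $+$ on its left and $-$ on its right. Remove their cells from $\Omega_\delta$. The remaining components are simply connected and carry independent Ising models. By Corollary 2(iii), it suffices to check that the relevant components converge as in (B).

Let $t<\infty$. The duration of the last step of $\eta_\delta$ tends to zero and the driving functions converge. Hence $U_\delta=\Omega_\delta\setminus\eta_\delta$, marked at the tip and at $b_\delta$, converges to $(\Omega_t;\gamma(t),b)$ in the Carathéodory sense. The removed cells lie within $2\delta$ of $\eta_\delta$. So one remaining component $D_\delta\subset U_\delta$ eventually contains each compact subset of $\Omega_t$, and $D_\delta\to\Omega_t$.

Each removed cell is attached to the boundary arc of $U_\delta$ of its own sign. By planarity, $\partial D_\delta$ consists of one $+$ arc and one $-$ arc. Map $U_\delta$ to the unit disc, sending a fixed interior point to $0$. By Beurling's estimate, the image of each of these arcs lies within $o(1)$ of the corresponding arc of the circle. So the marked points converge too.

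For $t=\infty$, convergence of the whole curve shows in the same way that two components converge to $\Omega_L$ and $\Omega_R$. Their boundary spins are all $+$ and all $-$ respectively. ∎

The main step is to let the curve cross the support of the field.

**Proposition 4.** *If $g$ is bounded with compact support in $\Omega$, then $X_\delta(g)\to Z_t(g)$ in $L^1$.*

*Proof.* Throughout, $\varepsilon$ and $\delta$ are small, and constants may depend on $g$ but not on $\varepsilon$ or $\delta$. By Corollary 2(i), $\mathbb E_\delta e^{2\Phi(g)}\le C$. Thus $X_\delta(g)$ is bounded in $L^2$, and it suffices to prove convergence in probability.

*Step 1: no small family of squares matters.* Let $\mathcal Q$ be the set of closed squares of the $\varepsilon$-grid that meet the support of $g$. There are at most $C\varepsilon^{-2}$ of them, and they stay a fixed positive distance from $\partial\Omega$ and $\partial\Omega_\delta$.

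Fix $Q\in\mathcal Q$ and dilate the plane by $1/\varepsilon$. The variable $\varepsilon^{-15/8}\Phi(g1_Q)$ becomes $\Phi(\tilde g)$ for the model with mesh $\delta/\varepsilon$, where $\tilde g(w)=(g1_Q)(\varepsilon w)$. The function $\tilde g$ is supported on a unit square at distance at least $1$ from the boundary, so $N_{\Omega_\delta/\varepsilon}(\tilde g)\le3\|g\|_\infty$. Corollary 2(i), applied to $\pm\tilde g$, gives
$$\mathbb E_\delta\exp\big(\varepsilon^{-15/8}|\Phi(g1_Q)|\big)\le C.$$

Define
$$R=\varepsilon^{-3/2}\max_{Q\in\mathcal Q}|\Phi(g1_Q)|,\qquad Y=e^{\Phi(g)}(e^R-1).$$
Summing over $Q$ gives $\mathbb E_\delta\exp(\varepsilon^{-3/8}R)\le C\varepsilon^{-2}$. By Jensen's inequality,
$$\mathbb E_\delta(e^R-1)^2\le\mathbb E_\delta e^{2R}-1\le(C\varepsilon^{-2})^{2\varepsilon^{3/8}}-1.$$
By Cauchy–Schwarz, $\mathbb E_\delta Y\to0$ as $\varepsilon\to0$, uniformly in $\delta$.

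Let $g'$ be obtained by setting $g$ to zero on any family of at most $\varepsilon^{-3/2}$ squares of $\mathcal Q$. Every spin configuration satisfies $|\Phi(g)-\Phi(g')|\le R$, and hence $|e^{\Phi(g)}-e^{\Phi(g')}|\le Y$. Therefore
$$|X_\delta(g)-X_\delta(g')|\le\mathbb E_\delta[Y\mid\eta_\delta]\qquad\text{simultaneously for all such }g'. \tag{6}$$

*Step 2: remove the squares hit by $\gamma$.* Let $g^\varepsilon$ be $g$ set to zero on the squares of $\mathcal Q$ that meet the limiting curve $\gamma$. By (C), the expected number of these squares is at most $C\varepsilon^{-11/8}$. So with probability at least $1-C\varepsilon^{1/8}$ there are at most $\varepsilon^{-3/2}$ of them. On that event, (6) gives
$$|X_\delta(g)-Z_t(g)|\le\mathbb E_\delta[Y\mid\eta_\delta]+|X_\delta(g^\varepsilon)-Z_t(g^\varepsilon)|+|Z_t(g^\varepsilon)-Z_t(g)|.$$

For fixed $\varepsilon$, the function $g^\varepsilon$ has compact support in $\Omega_t$. By Lemma 3, the middle term tends to zero almost surely as $\delta\to0$.

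Now let $\varepsilon\to0$. The first term tends to zero in $L^1$, uniformly in $\delta$, by Step 1. The last term does not depend on $\delta$, and tends to zero almost surely by (5) and Corollary 2(ii). ∎

**The limiting law for compactly supported fields.** Let $g$ be as in Proposition 4. By Corollary 2(iii), $\mathbb E_\delta e^{\pm\Phi(g)}\to Z_0(\pm g)$. Hence, by Cauchy–Schwarz,
$$Z_0(g)\ge0,\qquad Z_0(g)Z_0(-g)\ge1. \tag{7}$$
In particular $Z_0(g)>0$. For a bounded continuous function $F$ of the curve, Proposition 4 with $t=\infty$ gives
$$\mathbb E_{\delta,g}F(\gamma_\delta)=\frac{\mathbb E_\delta[F(\gamma_\delta)X_\delta(g)]}{\mathbb E_\delta e^{\Phi(g)}}\longrightarrow\frac{\mathsf E[F(\gamma)Z_\infty(g)]}{Z_0(g)}.$$
So the interface converges in law to the measure $\mathsf P_g$ with density $Z_\infty(g)/Z_0(g)$.

Let $t<\infty$, and suppose that $F$ depends only on the driving function on $[0,t]$. Then $F(\gamma_\delta)$ is determined by $\eta_\delta$, and the same computation gives the limit $\mathsf E[F(\gamma)Z_t(g)]/Z_0(g)$. Such functions $F$ determine measures on $\mathcal F_t$, so (3) holds for $g$.

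## 5. General fields

**Lemma 5.** *For all $g,g'\in L^2(\mathbb C)$ and every function $F$ of the spins with $|F|\le1$,*
$$|\mathbb E_{\delta,g}F-\mathbb E_{\delta,g'}F|\le C\|g-g'\|_2,$$
*where $C$ depends only on the disc containing the regions $\Omega_\delta$.*

*Proof.* The boundary spins and $g$ together act as an external field on the sites of $\Omega_\delta$. By FKG and (D), spin covariances under $\mathbb P_{\delta,g}$ lie between $0$ and the two-point function with free boundary and no field. By Griffiths' inequality, the latter is at most the two-point function in a much larger square with $+$ boundary. Lemma 1(i) with $k=2$ then gives
$$0\le\operatorname{Cov}_{\delta,g}(\Phi(z),\Phi(w))\le c^2|z-w|^{-1/4}.$$
This kernel is square-integrable on bounded sets. So for all $g$ and $u$,
$$\operatorname{Var}_{\delta,g}\Phi(u)\le C^2\|u\|_2^2. \tag{8}$$
Taking $u=g'-g$, we get
$$\Big|\frac d{ds}\mathbb E_{\delta,g+su}F\Big|=\big|\operatorname{Cov}_{\delta,g+su}(F,\Phi(u))\big|\le C\|u\|_2.$$
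Integrate over $s\in[0,1]$. ∎

**Proof of the Theorem.** (a) Let $g,g'$ be bounded with compact support in $\Omega$. In Lemma 5, let $\delta\to0$ and take the supremum over continuous functions $F$ of the curve with $|F|\le1$. This gives
$$\Big\|\frac{d\mathsf P_g}{d\mathsf P}-\frac{d\mathsf P_{g'}}{d\mathsf P}\Big\|_{L^1(\mathsf P)}\le C\|g-g'\|_2.$$
So $g\mapsto d\mathsf P_g/d\mathsf P$ extends uniquely to a Lipschitz map from $L^2(\Omega)$ to the probability densities in $L^1(\mathsf P)$. This defines $\mathsf P_h$.

Choose bounded functions $g_n$ with compact support in $\Omega$, such that $|g_n|\le|h|$ and $g_n\to h$ almost everywhere. For $F$ as above, Lemma 5 and §4 give
$$\limsup_{\delta\to0}\big|\mathbb E_{\delta,h_\delta}F(\gamma_\delta)-\mathsf E_hF(\gamma)\big|\le2C\|h-g_n\|_2.$$
The right side tends to zero as $n\to\infty$.

(b) Conditional expectation is a contraction in $L^1$. So the density of $\mathsf P_h$ on $\mathcal F_t$ is the $L^1$ limit of $Z_t(g_n)/Z_0(g_n)$.

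Under (2) we have $N_\Omega(h)<\infty$. By (5) and Corollary 2(ii), almost surely $Z_t(h)$ converges absolutely and $Z_t(g_n)\to Z_t(h)$. Likewise $Z_0(\pm g_n)\to Z_0(\pm h)$, so (7) gives $Z_0(h)>0$. Formula (3) follows.

(c) Apply (b) to $h1_K$ and use the Lipschitz bound in (a). ∎

## 6. Two remarks on the hypotheses

Neither remark is used in the proof.

**Condition (2) is exactly what the series requires.** Let $h$ be bounded and Lipschitz. Condition (2) holds if $\partial\Omega$ has upper Minkowski dimension less than $15/8$. It also holds whenever the $k=1$ term of $Z_0(h)$ exists as a finite Lebesgue integral.

To see this, recall from [6, 19] that $|f^{(1)}_\Omega|\asymp d_\Omega^{-1/8}|\cos\arg\phi|$. On a Whitney square $Q$ of $\Omega$, the mean of $|\cos\arg\phi|$ is bounded below by a positive constant, by Koebe distortion. Also, $h$ oscillates by $O(\operatorname{diam}Q)$ on $Q$. Thus
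$$\int_Q|h|\,d_\Omega^{-1/8}\le C\int_Q|hf_\Omega^{(1)}|+C\int_Qd_\Omega^{7/8}.$$
Summing over $Q$ proves the claim.

The dimension hypothesis in [1] is phrased with Hausdorff dimension, which by itself does not make this integral finite. For example, remove the slits $\{1/\log n\}\times(0,1/2]$, $n\ge3$, from $(0,1)^2$. The boundary has Hausdorff dimension $1$, but
$$\int_\Omega d_\Omega^{-1/8}\gtrsim\sum_{n\ge3}(n\log^2n)^{-7/8}=\infty.$$
In such a domain, with $h\equiv1$, the convergence in (a) still holds, and (c) gives the formula for the density its meaning.

**Inequality (D) is needed only for very rough boundaries.** Suppose that $\sup_\delta\int_{\Omega_\delta}d_{\Omega_\delta}^{-1/4}<\infty$. This is a uniform version of the condition that the boundary has dimension less than $7/4$. Then $N_{\Omega_\delta}(u)\le C\|u\|_2$ by Cauchy–Schwarz, and Lemma 1 gives $\mathbb E_\delta\Phi(u)^4\le C\|u\|_2^4$. By Corollary 2(i), the density
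$$\frac{d\mathbb P_{\delta,g}}{d\mathbb P_\delta}\le e^{\Phi(g)}\,\mathbb E_\delta e^{-\Phi(g)}$$
is bounded in $L^2(\mathbb P_\delta)$ in terms of $\|g\|_2$. Cauchy–Schwarz now gives (8) with a constant depending on $\|g\|_2$. In this case the theorem, with a locally Lipschitz bound in (a), follows from (A), (B) and (C) alone.
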